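\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{The Classification of Surfaces with $p_g=q=1$, $K^2=4$ and Albanese Fibration of Genus at Least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal surfaces with $p_g=q=1$, $K^2=4$ whose Albanese fibration has genus at least 4. Their Gieseker moduli space has exactly eight irreducible components, six in genus 4 and two in genus 5, and exactly three connected components.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$. Its Albanese map is a fibration $f:S\to B$ over an elliptic curve, with fibres of genus $g$. The bundle $V_1=f_*\omega_S$ is the sum of a stable bundle of degree 1 and of torsion line bundles. The rank $\iota$ of the stable summand is the index of the paracanonical system \cite{CC91}. Both $g$ and $\iota$ are differentiable invariants (\cite{CC91}, \cite{CP06} Remark 1.1).

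For $K^2=2$ these surfaces were classified by Catanese \cite{Cat81} and Horikawa \cite{Hor81}. For $K^2=3$ they were classified by Catanese--Ciliberto \cite{CC91,CC93} and Catanese--Pignatelli \cite{CP06}. In both cases $g\le3$.

For $K^2=4$, components of the moduli space have been found under splitting hypotheses. Pignatelli \cite{Pig09} found eight with $g=2$, where $f_*\omega_S^2$ is a sum of line bundles. Ling found two with $g=3$ \cite{L1} and one with $g=4$ \cite{L2}, where $V_1$ is decomposable. Ishida \cite{Ish05} proved that a hyperelliptic $f$ has $g\le4$, and gave examples with $g=4$. Ling and L\"u \cite{LL2} proved $g\le6$ in general and left open whether $g=5,6$ occur. They also report that Jiang and Lin have obtained upper bounds on $g$.

In this paper we settle the range $g\ge4$ with no hypothesis on $V_1$ or on the fibres. The cases $g=2,3$ are not treated. Let $\mathcal M$ be the Gieseker moduli space of minimal surfaces with $p_g=q=1$, $K^2=4$ and $g\ge4$.

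\begin{theorem}\label{main}
$\mathcal M$ has exactly the following eight irreducible components.
\begin{center}
\begin{tabular}{c|c|c|c|l}
 & $g$ & $\iota$ & $\dim$ & general Albanese fibre of the general surface\\ \hline
$\mathcal B$ &4&3&4& bielliptic (the component of \cite{L2})\\
$\mathcal H_1,\ \mathcal H_2,\ \mathcal H_3$ &4&4&$3,\ 3,\ 4$& hyperelliptic\\
$\mathcal N_1,\ \mathcal N_2$ &4&4&$3,\ 4$& nonhyperelliptic\\
$\mathcal Q$ &5&5&3& intersection of three quadrics\\
$\mathcal T$ &5&5&3& trigonal
\end{tabular}
\end{center}
Its connected components are $\mathcal B$, $\ \mathcal H_1\cup\mathcal H_2\cup\mathcal H_3\cup\mathcal N_1\cup\mathcal N_2$ and $\mathcal Q\cup\mathcal T$.
\end{theorem}

\begin{cor}
For two surfaces in $\mathcal M$ the following are equivalent: they are deformation equivalent; they are orientedly diffeomorphic; they have the same $(g,\iota)$.
\end{cor}

The proof also describes the surfaces themselves. It is arranged as follows.

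In section 2 we prove a criterion by which one smooth fibre suffices to show that a candidate surface has only rational double points (RDP's).

In section 3 we treat hyperelliptic fibrations. They are double covers of a blow-up of $B^{(2)}$, and the dimension of the branch system jumps along two loci.

In section 4 we treat nonhyperelliptic fibrations of genus 4. The canonical model is a divisor on a quadric bundle, as in \cite{L2}, but it is no longer cut out by a global cubic. Its existence is a determinantal condition, which we solve explicitly.

In section 5 we treat $g\ge5$, and in section 6 we prove Theorem \ref{main}.

\medskip
\noindent\textbf{Notation and conventions.} We work over $\mathbb C$. Linear and numerical equivalence are written $\equiv$ and $\sim$. Every projection to $B$ is denoted by $\pi$, and its fibre over $u$ by $F_u$ or $F$. We write $P_u$ for $\OO_B(u-0)$ and its pullbacks. The tautological divisor $T$ on $\PP(V)$ satisfies $\pi_*\OO(T)=V$. We put $G=B[2]=\{0,\eta_1,\eta_2,\eta_3\}$, and $\{i,j,k\}=\{1,2,3\}$.

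For $S$ in $\mathcal M$ and $n\ge2$, the bundle $V_n=f_*\omega_S^n$ has rank $(2n-1)(g-1)$ and degree $1+2n(n-1)$. For $g=4$ we put
\[I(S)=\det S^2V_1\otimes(\det V_2)^{-1}\in\operatorname{Pic}^0(B).\]

We use the following facts on bundles over $B$ \cite{Ati57,Oda71}. For coprime rank and degree there is a unique stable bundle with given determinant. Tensor products and symmetric powers of semistable bundles are semistable. A semistable bundle of positive degree has $h^1=0$. A bundle $W$ of degree 1 is stable if and only if $h^0(W\otimes P_u)=1$ for all $u$.

\section{Preliminary reductions and a criterion for RDP's}

\begin{lemma}[\cite{L2,LL2}]\label{dec}
The surfaces in $\mathcal M$ with $V_1$ decomposable form an irreducible connected component $\mathcal B$ of dimension 4, with $g=4$ and $\iota=3$.
\end{lemma}
\begin{proof}
By \cite{LL2}, section 3.1, if $V_1$ is decomposable then $g\le4$, and for $g=4$ the fibration is nonhyperelliptic and bielliptic. The main theorem of \cite{L2} says that the nonhyperelliptic surfaces with $g=4$ and $V_1$ decomposable have $\iota=3$ and form an irreducible set of dimension 4. Finally, $\iota$ is locally constant.
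\end{proof}

From now on $V_1$ is stable.

\begin{lemma}[cf. \cite{Pig09}, Introduction]\label{dim3}
Every irreducible component of $\mathcal M$ has dimension at least 3.
\end{lemma}
\begin{proof}
We have $h^1(T_S)-h^2(T_S)=2$. By \cite{Man04}, all obstructions lie in the kernel of $H^2(T_S)\to\operatorname{Hom}(H^0(\Omega_S),H^2(\OO_S))$. This map is nonzero, being dual to the product $H^0(\Omega_S)\otimes H^0(\omega_S)\to H^0(\Omega_S\otimes\omega_S)$.
\end{proof}

\begin{pro}\label{crit}
Let $Y$ be a projective Gorenstein scheme of pure dimension 2. Let $\pi:Y\to B$ have smooth connected general fibre of genus $g\ge4$, and let $f:S\to B$ be its relatively minimal model. Assume that $\omega_Y$ is $\pi$-generated, that $W=\pi_*\omega_Y$ is locally free of degree $\le1$, and that one of the following holds:

(a) $f$ is not locally trivial;

(b) $\deg W=1$ and $\deg\pi_*\omega_Y^3=13$.

\noindent Then $Y$ has only RDP's, $S$ is its minimal resolution, and $f_*\omega_S=W$ has degree 1. If (b) holds and $W$ is stable, then $S$ belongs to $\mathcal M$.
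\end{pro}
\begin{proof}
Let $\nu:\tilde Y\to Y$ be the minimal resolution of the normalization of the horizontal component. We have the trace inclusion $\nu_*\omega_{\tilde Y}\subset\omega_Y$ and the inclusion $\omega_{\tilde Y}\subset\nu^*\omega_Y$. They give $f_*\omega_S^n\subset\pi_*\omega_Y^n$ for all $n\ge1$.

(a) Here $\deg f_*\omega_S\ge1$, so $f_*\omega_S=W$. Since $\omega_Y$ is $\pi$-generated, $\nu_*\omega_{\tilde Y}=\omega_Y$. Thus $Y$ is integral and normal with rational Gorenstein singularities. As $\omega_Y$ is $\pi$-nef, $\tilde Y=S$.

(b) Suppose that $f$ is locally trivial. Then all $V_n'=f_*\omega_S^n$ have degree 0, and $V_1'$ has colength 1 in $W$ at some point $b$. Let $z$ be a parameter at $b$. There is a local section $h$ of $V_1'$, nonzero at $b$, with $h/z\in W$. Modulo torsion, $\pi_*\omega_Y^3$ contains
\[V_3'+(h/z)V_2'+(h/z)^2V_1'+(h/z)^3\OO_B .\]
The fibre of $f$ over $b$ is smooth and connected, so multiplication by $h$ is injective on it. Hence $13\ge(3g-3)+g+1\ge14$, a contradiction. So (a) holds. Then $13=\chi(\OO_S)+3K_S^2$ gives $K_S^2=4$. If $W$ is stable, then $p_g=h^0(W)=1$, and $q=1$ follows from $\chi=1$.
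\end{proof}

\section{Hyperelliptic Albanese fibrations}

\subsection{Double covers of a blow-up of $B^{(2)}$}

Let $X=B^{(2)}$, ruled over $B$ by the sum, and let $\varrho:B\times B\to X$ be the quotient map. The sections $D_u=\{\{u,y\}:y\in B\}$ satisfy $D_u\equiv D_0+P_u$, and $K_X\equiv-2D_0+F_0$. The bundle $\pi_*\OO(D_0)$ is stable of rank 2 with determinant $\OO_B(0)$. The difference map $X\to B/\pm1$ is given by the pencil $|-2K_X|$. Its singular members are three double curves $2C_i$, with $C_i=\{\{y,y+\eta_i\}\}$ \cite{Cat81}.

For $a,b\in B$, let $\tilde X$ be the blow-up of $X$ at $o=\{a,-a\}$, with exceptional curve $E$. Put
\[t=2b,\qquad L=5D_0-2F_0-2E+P_b,\qquad R=2L,\qquad M=K_{\tilde X}+L .\]
Thus $M\equiv3D_0-F_0-E+P_b$. We call a member of $|R|$ \emph{admissible} if it has no multiple horizontal component.

\begin{pro}\label{hyp}
The canonical models of the surfaces in $\mathcal M$ with hyperelliptic $f$ are exactly the double covers of $\tilde X$ defined by $L$ and an admissible member of $|R|$, where $a$ is not of order 4. A surface determines these data up to finitely many choices. If $V_2^-$ is the anti-invariant part of $V_2$, then
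\begin{equation}\label{dets}
\det V_1\otimes(\det V_2^-)^{-1}=P_t,\qquad I(S)=P_{2t}.
\end{equation}
\end{pro}
\begin{proof}
By \cite{Ish05}, $g=4$. Write $S$ birationally as a double cover of a $\PP^1$-bundle $X'$, with branch curve $\sim-5K_{X'}+nF$ normalized as in \cite{Xiao91}. Xiao's formulas (see also \cite{LL1}, section 2.2) read
\begin{equation}\label{xiao}
\chi=2n-s_3-s_4-4s_5,\qquad K^2-3\chi=2s_3+s_4+3s_5,
\end{equation}
where the $s_i\ge0$ are the singularity indices. So $s_3=s_5=0$ and $s_4=n=1$. In particular the branch curve has a point $o$ of multiplicity at least 4.

The branch curve is an even divisor, so the invariant $e$ of $X'$ is odd. The adjoint divisor has degree $(1-3e)/2$ on a minimal section, and $V_1$ maps nontrivially to this line bundle. Hence $e=-1$ and $X'=X$. After a translation $o=\{a,-a\}$, and we obtain an admissible member of $|R|$. If $a$ had order 4, then $o$ would lie on some $C_i$. Its strict transform $C$ would satisfy $C^2=-1$ and $RC=-2$, so $2C$ would be fixed in $|R|$. Thus $a$ is not of order 4.

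Conversely, let $Y$ be such a double cover. Then $\omega_Y$ is the pullback of $M$, which is $\pi$-very ample, and $\pi_*\omega_Y=\pi_*M$ has degree 1. Each pencil $|3D_0-F_0+P_u|$ has three members $C_i+D_{u_i}$ with distinct $u_i$. They do not all pass through $o$, so $\pi_*M$ is stable. Also $\pi_*\omega_Y^3=\pi_*(3M)\oplus\pi_*(3M-L)$ has degree $9+4$. By Proposition \ref{crit}, $Y$ is the canonical model of a surface in $\mathcal M$.

The quotient of $Y$ by the hyperelliptic involution is $\tilde X$, which gives the finiteness. The determinants of $\pi_*M$, $\pi_*(2M-L)$, $\pi_*(2M)$ are $\OO(0)\otimes P_{2t}$, $\OO(0)\otimes P_t$, $\OO(4\cdot0)\otimes P_{7t}$. This gives \eqref{dets}.
\end{proof}

\subsection{The branch system}

Assume that $a$ is not of order 4. Let $\Gamma\equiv4D_0-2F_0-E$ be the strict transform of the member of $|-2K_X|$ through $o$. Let $\Delta_\pm$ be the strict transforms of $D_{\pm a}$. Identify $B$ with $\Gamma$ by $y\mapsto\{y+a,y-a\}$. Then
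\[\Gamma^2=-1,\qquad R|_\Gamma=P_{2t},\qquad R-2\Gamma\equiv\Delta_++\Delta_-+P_t .\]

\begin{lemma}\label{h0}
(i) If $2t\ne0$ and $t\ne\pm2a$, then $h^0(R)=1$.

(ii) If $t$ has order 2, then $h^0(R)=2$.

(iii) If $t=0$, then $h^0(R)=3$ and $h^0(R-\Gamma)=2$.

(iv) If $t=\pm2a\ne0$, then $h^0(R)\le2$. For each $B$, only finitely many such $a$ give admissible members.
\end{lemma}
\begin{proof}
The divisor $D_0-E+P_u$ is effective only for $u=\pm a$, and then $h^0=1$. So $\pi_*(D_0-E)$ is $P_a\oplus P_{-a}$, or the nonsplit self-extension of $P_a$ if $2a=0$. Comparing degrees, its symmetric square is $\pi_*(2D_0-2E)$. Hence $h^0(R-2\Gamma)=h^1(R-2\Gamma)$ equals 1 for $t\in\{0,\pm2a\}$ and 0 otherwise. Restricting twice to $\Gamma$ gives (i) and all the upper bounds.

For the rest we may assume $2a\ne0$, by semicontinuity. For $(p_1,p_2)\in B\times B$ put $u=p_1+p_2-t$ and $w=p_1-p_2$. These are local coordinates on $X$ at $o$, where $(u,w)=(-t,2a)$. Put $\xi_i=\sqrt{\wp-\wp(\eta_i)}$. The sections of $-(2n+1)K_X+F_t$ are the anti-invariant functions on $B\times B$ with poles of order $\le1$ on $\{u=0\}$ and $\le2n+1$ on $\{w=0\}$. They form a space of dimension $4n+3$, with basis
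\[\wp'(w)\wp(w)^l\quad(0\le l<n),\qquad \xi_i(u)\xi_i(w)\wp(w)^l\quad(0\le l\le n).\]
The system $|R-\Gamma|$ corresponds to $n=1$ and a triple point at $o$. The system $|R|$ corresponds to $n=2$ and a quadruple point.

On functions even in $u+t$, a triple point imposes at most 4 conditions and a quadruple point at most 6. For $t=0$, after multiplication by $u$, there are 6 even basis elements if $n=1$ and 9 if $n=2$. For $t=\eta_1$ and $n=2$, the 8 elements not involving $\xi_1$ are even. This proves (ii) and (iii).

In case (iv) we have $2t\ne0$, so $\Gamma$ is fixed in $|R|$. Use the coordinates $x=\wp(u)$, $z=\wp(w)$, which have the same value $z_0$ at $o$. A section with $n=1$ has the form
\[s=\alpha_0\wp'(w)+\sum_i\bigl(\alpha_i+\beta_i(z-z_0)\bigr)\sqrt{(x-\wp(\eta_i))(z-\wp(\eta_i))}.\]
At $o$, the operator $\partial_z^2-2\partial_x\partial_z-3\partial_x^2$ kills every term of the sum. For all but finitely many $z_0$ it does not kill $\wp'(w)$, and then a triple point forces $\alpha_0=0$. Next, the triple zero of $s(x,z_0)$ forces all $\alpha_i=0$, by a Vandermonde determinant. Finally, the double zero of $\partial_zs(x,z_0)$ imposes two independent conditions on the $\beta_i$. So $|R|$ consists of the single inadmissible divisor $2\Gamma+2\Delta_\pm$.
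\end{proof}

\begin{lemma}\label{adm}
Let $12a\ne0$. For $t\ne\pm2a$ there is an admissible member of $|R|$ depending algebraically on $t$.
\end{lemma}
\begin{proof}
For $t\ne0,\pm2a$, the system $|R-\Gamma|$ has one member $R'$, and it does not contain $\Gamma$. Near $t=0$, take direct images on the $t$-curve in
\[0\to\OO(R-2\Gamma)\to\OO(R-\Gamma)\to\OO_\Gamma(R-\Gamma)\to0 .\]
The coboundary maps a line bundle to a sheaf of length one at $t=0$. It vanishes by Lemma \ref{h0}(iii). So $R'$ extends to $t=0$ and still does not contain $\Gamma$.

We show that $\Gamma+R'$ is admissible. Suppose $R'\ge2C$, with $C\sim kD_0+lF-mE$ irreducible and horizontal. Then $m\le k\le3$. From $R'\Gamma=1$ we get $C\Gamma=0$, that is, $m=2k+4l$. Since $\Gamma+E$ is nef, $2m\le(\Gamma+E)R'=4$. So $(k,l,m)$ is $(2,-1,0)$ or $(3,-1,2)$.

In the first case $(R'-2C)\Delta_+=-1$, although $\Delta_+$ is nef. In the second, write $C\equiv3D_0-F_0-2E+P_c$. Then $C$ is disjoint from $\Delta_\pm$, while $C|_{\Delta_\pm}=P_{c\pm3a}$. Hence $6a=0$, a contradiction.
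\end{proof}

Let $\mathcal H_1,\mathcal H_2,\mathcal H_3$ be the closures in $\mathcal M$ of the loci given by cases (i), (ii), (iii) of Lemma \ref{h0}.

\begin{theorem}\label{H}
$\mathcal H_1,\mathcal H_2,\mathcal H_3$ are irreducible of dimensions $3,3,4$, and $\mathcal H_1$ meets the other two. The remaining hyperelliptic surfaces form a set of dimension at most 2.
\end{theorem}
\begin{proof}
Translation by $\eta\in G$ changes $(a,b)$ into $(a+\eta,b+\eta)$. So in cases (ii) and (iii) it is enough to use one half $b$ of $t$. Elliptic curves with a point $b$ of order 4, or with $b=0$, form an irreducible curve. In each of the three cases, the parameter space is therefore open in a projective bundle over an irreducible base. The dimensions are $3+0$, $2+1$ and $2+2$. Lemma \ref{adm} gives nonemptiness and the intersections. Case (iv) has at most $1+1$ parameters.
\end{proof}

\section{Nonhyperelliptic fibrations of genus 4}

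\subsection{The canonical model}

Let $\mu:B\to B$ be multiplication by 2. The bundle $V=\mu_*\OO_B(0)$ is stable of rank 4 with determinant $\OO_B(0)$.

\begin{pro}\label{str4}
The canonical models of the nonhyperelliptic surfaces in $\mathcal M$ with $g=\iota=4$ are exactly the schemes $Y$ with smooth general fibre such that
\[Y\subset Q\subset\PP(V),\qquad Q\in|2T|,\qquad Y\in|\OO_Q(3T-F_p)|\quad\text{for some }p\in B .\]
A surface determines these data up to finitely many choices, and $I(S)=P_{-2p}$.
\end{pro}
\begin{proof}
By Noether's theorem, the kernel of $S^2V_1\to V_2$ is a line bundle of degree $\ge5-5$. Since $S^2V_1$ is semistable of slope $1/2$, the degree is 0 and the kernel is $I(S)$. It defines an integral quadric bundle $Q\subset\PP(V_1)$.

The kernel $J$ of $S^3V_1/(I(S)\otimes V_1)\to V_3$ is a line bundle of degree $\ge14-13$. It defines a Cartier divisor $Y$ on $Q$ whose horizontal part is birational to $S$. By adjunction, $\omega_Y=\OO_Y(T)\otimes N$ with $\deg N=1-\deg J\le0$. As $\pi_*\omega_Q=R^1\pi_*\omega_Q=0$, we get $\pi_*\omega_Y=V_1\otimes N$. By Proposition \ref{crit}(a), $\deg J=1$ and $Y$ is the canonical model. Now twist $V_1$ by a square root of $I(S)^{-1}$, and choose the origin so that the result is $V$.

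Conversely, for such a $Y$ we have $\pi_*\omega_Y=V\otimes P_{-p}$ and $\deg\pi_*\omega_Y^3=13$. So Proposition \ref{crit}(b) applies, and $I(S)=P_{-2p}$.
\end{proof}

Since $H^0(S^3V(-p))=0$, the divisor $Y$ corresponds to a nonzero class
\[\theta\in\ker\bigl(Q:H^1(V(-p))\to H^1(S^3V(-p))\bigr).\]
These two spaces have dimensions 3 and 5. Let $B$ vary in the Legendre family. The quadruples $(B,p,[Q],[\theta])$ with $Q\theta=0$ form a scheme $\mathcal I$, locally defined by 5 equations in a smooth variety of dimension 8. So all components of $\mathcal I$ have dimension at least 3.

Put $d=2p$. The isomorphisms $V\otimes P_{\eta_i}\cong V$ replace $p$ by $p+\eta_i$, so we may use any half $p$ of $d$.

\subsection{The equations}

As in \cite{Ish05,L1}, we get coordinates by an isogeny. We have $\mu^*V=\bigoplus_{\gamma\in G}\OO(\gamma)X_\gamma$, where $G$ translates the base coordinate $z$ and permutes the $X_\gamma$. We write $X_i$ for $X_{\eta_i}$.

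Write $B$ as $y^2=\prod(x-e_i)$, with $x=\wp+\text{const}$, $y=\wp'/2$ and $\eta_i=(e_i,0)$. Put $\delta_i=(e_i-e_j)(e_i-e_k)$. Then
\[x(z+\eta_i)-e_i=\frac{\delta_i}{x-e_i},\qquad y(z+\eta_i)=-\frac{\delta_iy}{(x-e_i)^2}.\]
We also use the odd functions $Z_0=\zeta(z)$ and $Z_i=\zeta(z+\eta_i)-\zeta(\eta_i)$. They satisfy $Z_i-Z_0=y/(x-e_i)$, and $G$ permutes their differences. The sections of $S^2V$ are the invariant quadrics
\[Q=\sum_\gamma\alpha(z+\gamma)X_\gamma^2+\sum_ir_i(X_0X_i+X_jX_k),\qquad \alpha=q_0x+q_1,\]
with constants $q_0,q_1,r_1,r_2,r_3$.

Put $\Pi=\mu^*p$, and let $\psi$ be a function with divisor $3\cdot0+d-\Pi$. By Serre duality, $\theta$ is a linear form on $H^0(\Pi-0)=\psi H^0(2\cdot0+d)$.

The group $G$ acts freely on cubic monomials, with five orbits. For $m=X_\gamma X_{\gamma'}X_{\gamma''}$, let $\phi_m$ span $H^0(\Pi-\gamma-\gamma'-\gamma'')$. Each orbit gives one basis vector of the dual of $H^1(S^3V(-p))$. Contracting these with $Q$, we see that $Q\theta=0$ if and only if $\theta$ kills the five functions
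\begin{equation}\label{five}
\begin{array}{ll}
\alpha\phi_m & (m=X_0^3),\\
r_i\phi_m+(\alpha\phi_m)(z+\eta_i) & (m=X_0^2X_i),\\
\sum_ir_i\phi_m(z+\eta_i) & (m=X_1X_2X_3).
\end{array}
\end{equation}
We denote the values of $\theta$ on $\psi$ and $\psi x$ by $w$ and $x$. Put
\[N_i=(x-e_iw)^2-\delta_iw^2 .\]
The zeros of $N_i$ are the $x$-coordinates of the halves of $\eta_i$, so no two $N_i$ have a common zero.

We have $\phi_{X_0^3}=\psi$, so the first equation is $q_0x+q_1w=0$. If $(w,x)\ne(0,0)$, it says $(q_0,q_1)=\rho(w,-x)$ for a scalar $\rho$. In that case $\theta$ takes the value $-\rho N_i$ on $\psi\cdot(x-e_i)\alpha(z+\eta_i)$.

\begin{lemma}\label{d0}
Let $p=0$, and let $\theta=(w:x:y)$ be given by its values on $\psi,\psi x,\psi y$. For $\theta=(0:0:1)$, the solutions are the quadrics with $\sum r_i=0$. The other solutions are given by
\begin{equation}\label{eq0}
(q_0,q_1)=\rho(w,-x),\qquad r_i(x-e_iw)+\rho N_i=0,\qquad y\sum r_i=0 .
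\end{equation}
For each $B$ they form a set of dimension 1.
\end{lemma}
\begin{proof}
Here $\psi=1/y$, $\phi_{X_0^2X_i}=(x-e_i)/y$ and $\phi_{X_1X_2X_3}=1$. Divided by $\psi$, the functions \eqref{five} are $\alpha$, $(r_i-\alpha(z+\eta_i))(x-e_i)$ and $y\sum r_i$. The first four lie in $\langle1,x\rangle$. This gives the equations.

In \eqref{eq0}, the point $(w:x)$ determines $[Q]$. We have $\sum r_i\ne0$ at $(w:x)=(1:e_1)$, hence at all but finitely many points.
\end{proof}

\begin{lemma}\label{dne0}
Apart from a set of dimension at most 2, the surfaces with $d\ne0$ lie in one irreducible family with 3 parameters.
\end{lemma}
\begin{proof}
\emph{Step 1: the equations.} Shift $x$ so that $e_i=-m_i^2$ and $d=(0,c)$ with $c=m_1m_2m_3$. The point $m=(m_1:m_2:m_3)$ ranges over the open subset of $\PP^2$ where the $m_i^2$ are distinct. By the classical halving formula, we may choose $p$ as a regular function of $m$.

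Put $\lambda=(y+c)/x$, so that $H^0(2\cdot0+d)=\langle1,x,\lambda\rangle$. Put
\[\ell_i=m_i\lambda+m_jm_k,\qquad n_i=\frac{\ell_i\,y}{x-e_i}=m_i(x+m_j^2+m_k^2)+m_jm_k\lambda .\]
The divisor of $\ell_i$ is $\eta_i+(d+\eta_i)-0-d$. So $\ell_i(z)\ell_i(z+\eta_i)$ is constant, and evaluation at $\eta_j$ for general $m$ shows that it is $\delta_i$. It follows that
\[\psi(z+\eta_i)/\psi(z)=\pm(x-e_i)\ell_i/\delta_i .\]
Indeed, both sides have the same divisor, and both are inverted by translation by $\eta_i$. We absorb the sign in $r_i$.

Now $\phi_{X_0^2X_i}=\psi\ell_i$ and $\phi_{X_1X_2X_3}=\psi y$. Up to signs and the factor $\psi$, the functions \eqref{five} are
\[\alpha,\qquad r_i\ell_i+(x-e_i)\alpha(z+\eta_i),\qquad\sum r_in_i .\]
Write $\theta=(w:x:\lambda)$, and homogenize $\ell_i,n_i$ with $w$. For $(w,x)\ne(0,0)$ the system becomes
\begin{equation}\label{eq1}
r_i\ell_i=\rho N_i\quad(i=1,2,3),\qquad\sum r_in_i=0 .
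\end{equation}
Its determinant is, up to sign, the quintic $\Phi=\sum_iN_in_i\ell_j\ell_k$.

\emph{Step 2: two values of $\theta$ give singular fibres.} For $\theta=(0:1:0)$ we get $\alpha=0$. This class is represented by the principal part $z^{-2}X_0$ at $z=0$. The principal part of $z^{-2}X_0Q$ involves only square-free monomials, and these span a direct summand of $S^3V$. So the general fibre of $Y$ is cut out by a cubic in square-free monomials. Such a cubic is singular at the coordinate points, which lie on $Q$.

For $\theta=(0:0:1)$ we get $r_1=r_2=r_3=0$. For such a $Q$ there is no other $\theta$, by \eqref{eq1}. Put $v=-q_0y+\sum\alpha(\eta_i)(Z_i-Z_0)$. Then $\sum v(z+\gamma)X_\gamma^2-Q/z$ vanishes at $z=0$ as a section of $S^2\mu^*V$. So $Q$ kills $H^1(\OO_B(-0))$, and $\OO_Q(2T-F_0)$ has a section. Thus $Y$ is the sum of this divisor and a member of $|T+P_{-p}|$, and its fibres are reducible.

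We exclude these two values of $\theta$ from now on.

\emph{Step 3: the corank.} Let $c\ne0$. At most one $\ell_i$ vanishes at $\theta$. So \eqref{eq1} has corank at most 2, and corank 2 requires $\ell_i=n_i=N_i=0$ for some $i$. The first two of these equations give $w\neq0$ and $x/w-e_i=\delta_i/m_i^2$. The third then gives $\delta_i=m_i^4$, a curve in the $m$-plane. So solutions of corank 2 depend on at most two parameters.

Let $c=0$, say $m_1=0$. For $w=1$,
\begin{equation}\label{m0}
\Phi=m_2^2m_3^2\,\lambda\,\bigl[N_1\lambda^2+N_2(x+m_3^2)+N_3(x+m_2^2)\bigr]\ne0 .
\end{equation}
The corank is at most 2, and it is at most 1 outside the finite set $\lambda=N_2=0$. So these solutions also depend on at most two parameters. It remains to show that $\{\Phi=0\}$ is irreducible.

\emph{Step 4: irreducibility.} Put $b_2=\sum m_i^2$ and $b_4=\sum m_j^2m_k^2$. We have
\[\Phi|_{w=0}=x^2\lambda^2(3cx+b_4\lambda)\ne0,\]
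so we may set $w=1$. Then $\Phi\in\mathbb C[m,\lambda][x]$ is a cubic with leading coefficient $3c\lambda^2+2b_4\lambda+cb_2$. This coefficient is irreducible. Indeed $c$ and $b_4$ are coprime, and $b_4^2-3c^2b_2$ is not a square: it is the product of the two distinct irreducible quartics $\sum_i\omega^{\pm i}m_j^2m_k^2$, where $\omega$ is a primitive cube root of unity.

Hence a proper factorization of $\Phi$ has a factor which is monic in $x$ of positive degree. If that degree were 3, the leading coefficient would divide $\Phi$. Then $c$ would divide $\Phi|_{w=0}$, which is false.

If the degree were 1 or 2, the bracket in \eqref{m0} would be reducible. This bracket has the form $N_1\lambda^2+h(x)$, with $N_1=x^2-m_2^2m_3^2$ and $h$ cubic. Since
\[h(\pm m_2m_3)=4m_2^2m_3^2(m_2\pm m_3)^2\ne0,\]
$h$ and $N_1$ are coprime. As $h/N_1$ has odd degree, the bracket is irreducible.
\end{proof}

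\subsection{Existence}

Take $p=0$, $\theta=(0:0:1)$ and $\sum r_i=0$. The class $\theta$ is represented by the principal part $X_0/z$. Consider the invariant cubic
\begin{equation}\label{C}
\begin{split}
C=\sum_\gamma\Bigl[&-q_0\,y(z+\gamma)X_\gamma^3+\sum_i\alpha(\eta_i)(Z_{\gamma+\eta_i}-Z_\gamma)X_\gamma^2X_{\gamma+\eta_i}\\
&+\Bigl(\sum_ir_iZ_{\gamma+\eta_i}\Bigr)\prod_{\gamma'\ne\gamma}X_{\gamma'}\Bigr].
\end{split}
\end{equation}
Near $z=0$ use the frame $U=X_0/z,X_1,X_2,X_3$. We have $Z_0=z^{-1}+O(z^3)$, $Z_i=-\wp(\eta_i)z+O(z^3)$ and $y(z+\eta_i)=\delta_iz+O(z^3)$. These expansions show that $C-QU$ is divisible by $z$. So $Y$ is cut out on $Q$ by $C$ away from $G$, and by $(C-QU)/z$ near $z=0$.

For $\alpha=x$, the fibre over $z=0$ is
\begin{equation}\label{fib}
\begin{gathered}
U^2+\sum e_iX_i^2+\sum r_iX_jX_k=0,\\
U^2\sum(e_i+r_i)X_i+\sum\delta_iX_i^3+\sum_{i\ne j}e_k(e_j-e_i)X_i^2X_j+\Bigl(\sum r_ie_i\Bigr)X_1X_2X_3=0 .
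\end{gathered}
\end{equation}

\begin{lemma}\label{smooth}
Let $(u_1,u_2,u_3)=(1,2,-3)$, $e_i=u_i^{-2}$ and $r_i=-2/(u_ju_k)$. Then $\sum r_i=0$ and the curve \eqref{fib} is smooth.
\end{lemma}
\begin{proof}
We have $\sum r_i=0$ because $\sum u_i=0$. Also $\delta_i=e_i^2-e_ir_i$ and $r_jr_k=-2e_ir_i$. Eliminating $U^2$ gives the plane cubic
\[2\sum e_ir_iX_i^3+\sum_{i\ne j}r_ir_kX_i^2X_j+\Bigl(\sum r_i^2\Bigr)X_1X_2X_3=0 .\]
With $W_i=X_j+X_k-X_i$, this is $\sum u_i^{-1}X_iW_jW_k=0$, that is,
\[(W_1+W_2+W_3)(6W_2W_3+3W_1W_3-2W_1W_2)=7W_1W_2W_3 .\]
It meets each line $W_i=0$ in three distinct points. Off these lines, the nonzero critical values of $(\sum W_i)(6/W_1+3/W_2-2/W_3)$ are $(\sqrt6\pm\sqrt3\pm\sqrt{-2})^2\ne7$. So the cubic is smooth.

The curve \eqref{fib} is its double cover, branched over its intersection with the conic $X_i=u_is_i^2$, $\sum s_i=0$. On this conic,
\[\sum u_i^{-1}X_iW_jW_k=-2s_1s_2s_3\,(8s_1^3+20s_1^2s_2+20s_1s_2^2+5s_2^3).\]
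The last factor is Eisenstein at 5, so the six branch points are distinct.
\end{proof}

Let $\mathcal N_1$ be the closure in $\mathcal M$ of the family in Lemma \ref{dne0}. Let $\mathcal N_2$ be the closure of the family with $p=0$, $\theta=(0:0:1)$.

\begin{theorem}\label{N}
$\mathcal N_1$ and $\mathcal N_2$ are irreducible of dimensions 3 and 4, and they meet. The remaining nonhyperelliptic surfaces with $g=\iota=4$ form a set of dimension at most 2.
\end{theorem}
\begin{proof}
By Lemma \ref{smooth}, $\mathcal N_2$ is nonempty. It has $1+3$ parameters. For the quadric of that lemma, every $\theta=(1:0:y)$ solves \eqref{eq0}, because $\delta_i=e_i^2-e_ir_i$. These classes tend to $(0:0:1)$, so for general $y$ the general fibre of $Y$ is smooth.

Such a point of $\mathcal I$ lies on a component of dimension at least 3. By Lemma \ref{d0}, this component is not contained in $\{d=0\}$. So it gives the family of Lemma \ref{dne0}. Hence $\mathcal N_1$ is nonempty and contains the surface of Lemma \ref{smooth}. The last assertion follows from Lemmas \ref{d0} and \ref{dne0}.
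\end{proof}

\subsection{Hyperelliptic limits}

\begin{lemma}\label{lim1}
If a hyperelliptic surface in $\mathcal M$ is a limit of nonhyperelliptic ones, then $3(t\pm2a)=0$ for one of the two signs.
\end{lemma}
\begin{proof}
The quadric bundles specialize to a nonzero map $I(S)\to S^2V_1$. On a general fibre, the canonical curves specialize to twice a twisted cubic. This cycle cannot have type $(3,3)$ on a smooth quadric. So the limit quadric is a cone, with vertex on the twisted cubic.

The vertices trace a section $\Sigma$ of $\tilde X\to B$. The map $I(S)\to S^2V_1$ factors through $S^2V'$, where $V'=\pi_*(M-\Sigma)$ has degree $1-M\Sigma\le0$. The discriminant is a nonzero map $I(S)^3\to(\det V')^2$. So it is an isomorphism, and $M\Sigma=1$.

Write $\Sigma\sim D_0+lF-mE$ with $l\ge0$ and $m\le1$. Then $2+3l-m=1$, so $\Sigma=\Delta_\pm$ and $\det V'=P_{3(b\mp a)}$. Now use \eqref{dets}.
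\end{proof}

\begin{lemma}\label{lim2}
$\mathcal N_2$ meets $\mathcal H_2\cup\mathcal H_3$.
\end{lemma}
\begin{proof}
Let $B$ be general. In \eqref{C}, take $\alpha$ equal to a constant $s$, and $r_i=e_j-e_k$ in cyclic order. The equations become $Q_0+s\sum X_\gamma^2=C_0+sC_1=0$, where
\[C_1=\sum_{\gamma,\gamma'}(Z_{\gamma'}-Z_\gamma)X_\gamma^2X_{\gamma'} .\]
Here $Q_0$ is a cone of rank 3 with vertex $\mathbf 1=(1,1,1,1)$. It contains $Z=(Z_\gamma)$, because $Q_0(Z)=\sum r_i(x-e_i)=0$.

Put $\xi_\gamma=1/X_\gamma$ and $\varphi=\prod\xi_\gamma$. Then $\varphi Q_0(X)=Q_0(\xi)$ and $\varphi C_0=\sum\xi_\gamma\partial_\gamma Q_0(Z)$. The latter defines the tangent plane of the cone along the line $\xi=\tau\mathbf 1-Z$. In suitable affine coordinates $(\tau,n_1,n_2)$, these two expressions are $n_2^2-n_1$ and $n_1$. On the line we have $C_1=(\sum X_\gamma)^2-4\sum X_\gamma^2$.

Substitute $n_1=s\nu_1$, $n_2=\sqrt s\,\nu$ and let $s\to0$. The fibre tends to
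\[\nu^2=-\varphi\Bigl(\sum X_\gamma^2+C_1\Bigr)=\frac{2\varphi'^2-3\varphi\varphi''}{\varphi},\qquad\varphi(\tau)=\prod(\tau-Z_\gamma).\]
As $B$ and $z$ vary, $\varphi$ is a general quartic up to translation. The example $\varphi=\tau^4+\tau$ shows that there are then 10 distinct branch points. So the limit is a smooth hyperelliptic curve of genus 4.

Its moduli depend on $z$. To see this, let $z\to0$ and use the coordinate $\tau/z$. Up to a scalar, $\varphi$ tends to a cubic with distinct roots. So three branch points have distinct finite limits, while at least two tend to $\infty$.

Let $S_0$ be the minimal model of this limit fibration. It has $\chi\ge1$, so $K_{S_0}^2\ge4$ by \eqref{xiao}. For small $s\ne0$, $Y_s$ is a canonical surface in $\mathcal N_2$. Let $Y_0$ be the stable limit of $Y_s$ after a base change \cite{KSB}, so that $K_{Y_0}^2=4$. Since $S_0$ is not ruled, it is birational to a component of $Y_0$.

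On the minimal resolution of the normalization of that component, $K_{Y_0}$ pulls back to a nef divisor $K+\Delta$ with $\Delta\ge0$. Write it as $P+N$, where $P$ is the pullback of $K_{S_0}$ and $N\ge0$. Then
\[4\ge(P+N)^2\ge P^2+PN\ge4 .\]
So $PN=N^2=0$, and $N=0$ by the index theorem. Hence $Y_0$ is the canonical model of $S_0$, and $S_0$ lies in $\mathcal N_2$. Finally $I(S_0)$ is trivial, so $2t=0$ by \eqref{dets}.
\end{proof}

\section{Fibrations of genus at least 5}

Now $f$ is nonhyperelliptic. Put $V=V_1$, and let $\phi:U\to S^2V$ be the kernel of $S^2V\to V_2$. Then $U$ has rank $\binom{g-2}2$. Since $S^2V$ is semistable,
\begin{equation}\label{U}
g-4\le\deg U\le(g-2)(g-3)/g .
\end{equation}
This recovers the bound $g\le6$ of \cite{L2,LL2}.

\begin{lemma}\label{six}
$g\ne6$.
\end{lemma}
\begin{proof}
Suppose $g=6$, and pull back by multiplication by 6. Then $V$ becomes a line bundle tensored with $\mathbb C^6$. The group $B[6]$ acts on $\PP^5$, and lifts of two generators commute up to a primitive sixth root of unity \cite{Oda71}. By \eqref{U}, $U$ has the same slope as $S^2V$, so it becomes a constant space of quadrics. Its zero locus $Z\subset\PP^5$ is invariant.

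If $Z$ is the canonical curve, then $S$ is birational to the free quotient $(B\times Z)/B[6]$. This gives $\chi=0$, which is false. So by the Enriques--Petri theorem, $Z$ is a Veronese surface or a smooth quartic scroll. In the first case $\OO_Z(3)=\omega_Z^{-2}$ is linearized. In the second, $\OO_Z(2)=\omega_{Z/\PP^1}^{-1}$ is linearized. So the commutator has order dividing 3 or 2, a contradiction.
\end{proof}

Let $g=5$. Then $U$ has rank 3 and degree 1. It is stable, because its subbundles have slope at most $2/5$. A twist of $V$ by $P_u$ moves $(\det V,\det U)$ by $(5u,6u)$, and a translation moves both by the same amount. So for given $B$ we may fix the pair $(V,U)$, with finitely many choices left. We have $\dim\operatorname{Hom}(U,S^2V)=3$.

\subsection{Nontrigonal fibres}

\begin{pro}\label{Q}
The closure $\mathcal Q$ of the nontrigonal surfaces with $g=5$ is irreducible of dimension 3.
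\end{pro}
\begin{proof}
Such a surface is determined by $(B,[\phi])$, which varies in an irreducible threefold. These surfaces form an open subset of $\mathcal M$. By Lemma \ref{dim3}, it is enough to show that one exists.

Let $\sigma:B'\to B$ be an isogeny of degree 5, and write $V=\sigma_*\mathcal A$ with $\deg\mathcal A=1$. The diagonal quadrics form a subbundle $W=\sigma_*\mathcal A^2$ of $S^2V$, stable of rank 5 and degree 2. There is a nonzero map $U\to W$. Comparing slopes shows that it embeds $U$ as a subbundle. Its zero scheme $Y\subset\PP(V)$ is, in every fibre, a complete intersection of three diagonal quadrics.

A fibre is smooth if the five coordinate squares have pairwise independent images in $W/U$. If two images were dependent everywhere, the action of $\mathbb Z/5$ would make all five proportional. This is impossible, since $W/U$ has rank 2. So the general fibre is smooth.

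By adjunction, $\omega_Y$ is $\OO_Y(T)$ twisted by a line bundle of degree 0 on $B$. Also $\deg\pi_*\omega_Y^3=21-8=13$. So Proposition \ref{crit}(b) applies.
\end{proof}

\subsection{Trigonal fibres}

The quadrics through a trigonal canonical curve of genus 5 cut out a smooth cubic scroll.

\begin{lemma}\label{uniq}
Up to a scalar, at most one $\phi\in\operatorname{Hom}(U,S^2V)$ defines a cubic scroll on the general fibre.
\end{lemma}
\begin{proof}
The linear syzygies form a rank 2 subbundle $\mathcal S$ of $U\otimes V$, which has rank 15 and degree 8. The quotient has rank 13 and embeds in $S^3V$, of slope $3/5$. So the quotient has degree at most 7, and $\deg\mathcal S\ge1$. As $U\otimes V$ is semistable, $\mathcal S$ is stable of degree 1.

By the Hilbert--Burch theorem, the minors of $\mathcal S\to U\otimes V$ give $\phi$ multiplied by a nonzero map $\det\mathcal S\to\det U$. So $\det\mathcal S\cong\det U$, which determines $\mathcal S$. Finally $\dim\operatorname{Hom}(\mathcal S,U\otimes V)=16-15=1$.
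\end{proof}

We now construct this scroll. On $A=B\times B$, with coordinates $(u,v)$, take the principal polarization $\Theta=\{u=0\}+\{u=v\}$. Let $Z=\PP(\varrho_*\OO_A(\Theta))$, a $\PP^1$-bundle over $X=B^{(2)}$. It contains $A$ as a divisor, with $T|_A=\Theta$. Since $\det\varrho_*\OO_A(\Theta)\sim3D_0-F$, adjunction gives
\[A\equiv-K_Z\sim2T-D_0,\qquad T^3=T^2D_0=2,\qquad T^2F=3 .\]

The divisor $\Theta$ has degree 5 on the fibres of the sum map. So $V=\pi_*\OO_Z(T)$ has rank 5, and it is stable of degree 1. Thus $Z\subset\PP(V)$ is a bundle of smooth cubic scrolls. We have $\deg\pi_*\OO_Z(2T)=\chi(D_0)+\chi(2\Theta)=5$. Hence the quadrics through $Z$ form a subbundle $\phi_0:U\to S^2V$ of degree 1. This is the map of Lemma \ref{uniq}.

\begin{theorem}\label{T}
The canonical models of the trigonal surfaces with $g=5$ are exactly the divisors $Y\sim3T-D_0$ on $Z$ with smooth general fibre. They form an irreducible closed set $\mathcal T$ of dimension 3, which meets $\mathcal Q$.
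\end{theorem}
\begin{proof}
\emph{Step 1: the model.} By Lemma \ref{uniq}, the relative canonical image is a divisor $Y\sim3T-D_0+nF$ on $Z$. Since $T$ is nef, $4=K_S^2\ge T^2Y=4+3n$. So $\pi_*\omega_Y$ has degree $1+5n\le1$. By Proposition \ref{crit}(a), $n=0$ and $Y$ is the canonical model. The converse follows from Proposition \ref{crit}(b), since $\deg\pi_*\omega_Y^3=14-1$.

\emph{Step 2: the family.} Let $\Lambda\sim3T-D_0$. Then $\Lambda-A\sim T$ has $h^0=1$ and $h^1=0$. The class of $\Lambda|_A$ is given by the quadratic form
\[3\bigl(u^2+(u-v)^2\bigr)-(u^2+v^2)=5u^2-6uv+2v^2 .\]
This form is positive definite and unimodular, so $\Lambda|_A$ is a principal polarization. Hence $h^0(\Lambda)=2$ for every such $\Lambda$. The triples $(B,\Lambda,Y)$ therefore form an irreducible threefold, and each surface arises from finitely many of them.

\emph{Step 3: existence.} Take $\Lambda=A+T$, and let $H$ be the member of $|T|$. On a general fibre $A_b$, the divisor $\Theta$ contains no fibre of $\varrho$. So $H_b$ is smooth and irreducible.

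A general $Y\in|\Lambda|$ meets $A$ in a theta divisor, which is reduced and does not contain $\Theta$. So the pencil has finitely many base points on $Z_b$, and $Y_b$ is smooth at those on $A_b$. At the others, the member $A_b+H_b$ is smooth. By Bertini's theorem, the general $Y_b$ is smooth.

\emph{Step 4: deformation.} Let $\mathcal K$ be the kernel of the surjection $U(-2T)|_Z\to N^\vee_{Z/\PP(V)}$. Taking determinants gives $\mathcal K^{-1}\equiv A+T+\det V-\det U$. The point $\det V-\det U$ of $\operatorname{Pic}^0(B)$ is built from $(B,0)$ without choices. So it is fixed by $-1$ and by monodromy, and it is zero. Restriction to $\mathcal K$ therefore gives a linear map
\[\operatorname{Hom}(U,S^2V)/\mathbb C\phi_0\to H^0(Z,A+T).\]

If $\phi_1$ is in its kernel, then $\phi_0+s\phi_1$ defines a flat deformation of $Z$ over $\mathbb C[s]/s^2$. By Hilbert--Burch, its syzygy bundle has determinant $\det U$. This bundle is constant, since $\mathcal S$ is infinitesimally rigid with fixed determinant. As in Lemma \ref{uniq}, $\phi_1$ is then a multiple of $\phi_0$. So the map is injective. Both spaces have dimension 2, so it is bijective.

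Choose $\phi_1$ mapping to a general $Y\in|A+T|$. Locally along $Z$, take a frame of $U(-2T)$ in which $\phi_0=(h_1,h_2,0)$, and write $\phi_1=(h_1',h_2',h_3')$. The equations
\[h_1+sh_1'=h_2+sh_2'=h_3'=0\]
define a flat family. Its fibre at $s=0$ is $Y$, and its fibre at $s\ne0$ is the zero scheme of $\phi_0+s\phi_1$. So $Y$ deforms to nontrigonal surfaces.
\end{proof}

\section{Proof of the main theorem}

By Lemmas \ref{dec} and \ref{six}, Theorems \ref{H}, \ref{N}, \ref{T} and Proposition \ref{Q}, the eight irreducible closed sets cover $\mathcal M$ up to a set of dimension at most 2. By Lemma \ref{dim3} they cover $\mathcal M$.

They are closures of pairwise disjoint constructible sets, so they are distinct. An inclusion between two of them would have to put $\mathcal H_1$, $\mathcal H_2$ or $\mathcal N_1$ inside $\mathcal H_3$ or $\mathcal N_2$. We exclude these cases in turn.

The line bundle $I(S)$ is trivial on $\mathcal H_3\cup\mathcal N_2$. It is nontrivial at a general point of $\mathcal H_1$ and of $\mathcal N_1$. So neither of these lies in $\mathcal H_3\cup\mathcal N_2$.

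The hyperelliptic involution extends to limits, so \eqref{dets} shows that $t=0$ throughout $\mathcal H_3$. Hence $\mathcal H_2\not\subset\mathcal H_3$.

Finally, $a$ is general at a general point of $\mathcal H_2$. So $\mathcal H_2\not\subset\mathcal N_2$ by Lemma \ref{lim1}.

Thus the eight sets are the irreducible components. The five with $g=\iota=4$ have connected union, by Theorems \ref{H} and \ref{N} and Lemma \ref{lim2}. The two with $g=5$ meet, by Theorem \ref{T}. Since $(g,\iota)$ is locally constant, there are exactly three connected components. \qed

\end{document}
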